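\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\title{A short proof of the Erd\H{o}s--Ko--Rado bound\\ for set systems with small witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chao, Xu and Zakharov proved that if $1\le s\le d/2$ and $n$ is large, then an $s$-witness family of $(d+1)$-subsets of $[n]$ has at most $\binom{n-1}{d}$ members, with equality only for stars. We give a self-contained counting proof of about one page. It uses no sunflower lemma, no approximation by a star and no stability analysis. It also shows that the witnesses need not have equal sizes: it is enough that each has size at most $d/2$.
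\end{abstract}

\maketitle

\section{Introduction}

Let $\cF\subseteq\binom{[n]}{d+1}$. A \emph{witness} of a member $F\in\cF$ is a set $B\subseteq F$ such that $F\cap F'\ne B$ for all $F'\in\cF$. If every member has a witness of size $s$, then $\cF$ is an \emph{$s$-witness family}. The \emph{star} $\cS_z$ consists of all $(d+1)$-sets containing the point $z$. It has $\binom{n-1}{d}$ members and is an $s$-witness family for every $0\le s\le d$.

\subsection*{Known results}
Every member of $\cF$ has a witness exactly when $\cF$ has VC-dimension at most $d$. Frankl and Pach \cite{FP} proved that then $|\cF|\le\binom nd$, and Ahlswede and Khachatrian \cite{AK} showed that $|\cF|$ can exceed $\binom{n-1}{d}$. Chao, Zixiang Xu, Yip and Zhang \cite{CXYZ} conjectured that an $s$-witness family has at most $\binom{n-1}{d}$ members when $n\ge 2(d+1)$. The case $s=0$ is the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. They proved the case $s=d$, and the case $s=1$ for large $n$. Chao, Zixuan Xu and Zakharov then proved the following \cite[Theorem 1.4]{CXZ}.

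\begin{known}
Let $1\le s\le d/2$ and let $n$ be sufficiently large. Every $s$-witness family $\cF\subseteq\binom{[n]}{d+1}$ satisfies $|\cF|\le\binom{n-1}{d}$, with equality only if $\cF$ is a star.
\end{known}

They also constructed non-star $s$-witness families of size $\binom{n-1}{d}$ for $d/2<s\le d-1$. Zixiang Xu \cite{Xu} later disproved the conjecture for $d/2+1\le s\le d-1$.

\subsection*{What is new}
We give a short proof of Theorem A. At the cost of one use of the pigeonhole principle, it proves the following more general statement, in which different members may have witnesses of different sizes.

\begin{theorem}\label{main}
Let $d\ge2$ and let $n$ be sufficiently large in terms of $d$. Suppose that every member of $\cF\subseteq\binom{[n]}{d+1}$ has a witness of size at most $d/2$. Then $|\cF|\le\binom{n-1}{d}$, with equality if and only if $\cF$ is a star.
\end{theorem}

Section~\ref{proof} contains the whole proof and uses no outside result. Section~\ref{extras} records two by-products: a sharper stability statement than that of \cite{CXZ}, and an explicit threshold for $n$.

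To our knowledge, the only previous proof of Theorem A is the original one. It has three stages. First, the sunflower lemma gives a bounded model for the members attached to each witness. Next, the models are used to show that $\cF$ is close to a star. Finally, a stability argument over four classes of witnesses gives the exact result.

We keep two ideas from earlier work. One is to inject most members into the $d$-sets \cite{CXYZ,YY,CXZ}. The other, from \cite[Lemma 2.4(3)]{CXZ}, is to build $d$-sets missed by the injection from pairs of witnesses. The simplification comes from two observations:
\begin{itemize}
\item Any two \emph{disjoint members} yield $d$-sets that lie in no member at all. So no model is needed.
\item In a large family, any member that avoids a point of \emph{maximum degree} is disjoint from a positive proportion of the family. So we never need to know that $\cF$ is close to a star.
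\end{itemize}
The private sets below are the ``own subsets'' familiar from the work of Frankl and F\"uredi \cite{FF}. Lemma~\ref{few} adapts the standard branching argument for intersecting families.

\section{Proof of Theorem~\ref{main}}\label{proof}

Put $k=d+1$. Implied constants depend only on $d$. We may assume that $|\cF|\ge\frac12\binom{n-1}{d}$. For each member $F$ fix a witness $B_F$ with $|B_F|\le d/2$. By definition,
\begin{equation}\label{W}
\text{every member that contains $B_F$ also contains a point of $F\setminus B_F$.}
\end{equation}
Call a $d$-subset of $[n]$ a \emph{hole} if it lies in no member, and \emph{private} if it lies in exactly one. Call a member \emph{bad} if it has no private $d$-subset. Let $z$ be a point that lies in the largest number of members, and let $\Delta$ be that number.

\begin{lemma}\label{few}
Let $|B|=s\le d/2$. At most $kn^{d-s}$ members $F$ have $B_F=B$, and at most $k^2n^{d-s-1}$ of them are bad.
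\end{lemma}

\begin{proof}
Fix one such member $F_0$, if there is any. By \eqref{W}, every such member contains $B\cup\{x\}$ for one of the at most $k$ points $x\in F_0\setminus B$. This gives the first bound.

Now fix $x$, and suppose that some bad member $F_1$ contains $B\cup\{x\}$. Then $F_1\setminus\{x\}$ lies in another member $H$, which contains $B$ but not $x$. By \eqref{W}, every member $F\ni x$ with $B_F=B$ contains a point $y\in H\setminus B$, and $y\ne x$. So there are at most $kn^{d-s-1}$ such $F$. Summing over $x$ gives the second bound.
\end{proof}

\begin{lemma}\label{disjoint}
Every member $F$ that avoids $z$ is disjoint from $\Omega(n^d)$ members.
\end{lemma}

\begin{proof}
Let $D$ be the number of members disjoint from $F$. At most $k\Delta$ members meet $F$, and at most $k\binom{n-2}{d-1}$ members both meet $F$ and contain $z$. Hence $|\cF|\le D+k\Delta$ and $\Delta\le D+k\binom{n-2}{d-1}$. Together these give
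\[
(k+1)D\ \ge\ |\cF|-k^2\binom{n-2}{d-1}\ =\ \Omega(n^d).\qedhere
\]
\end{proof}

\begin{lemma}\label{holes}
If a member $F$ avoids $z$ and $|B_F|=s$, then $B_F$ lies in $\Omega(n^{d-s})$ holes that avoid $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{disjoint}, for some $t\le d/2$ there are $\Omega(n^d)$ members $G$ that are disjoint from $F$ and have $|B_G|=t$. Since $s+t\le d$, each such $G$ gives $\Omega(n^{d-s-t})$ sets of the form
\[
E=B_F\cup B_G\cup R,\qquad R\subseteq[n]\setminus(F\cup G),\quad |R|=d-s-t.
\]
Each of these $d$-sets is a hole. Indeed, by \eqref{W}, a member containing $E$ would also contain a point of $F\setminus B_F$ and a point of $G\setminus B_G$. These two points are distinct and lie outside $E$, so the member would have at least $d+2$ points.

A given $E$ arises from only $O(n^{d-t})$ members $G$, because there are at most $2^d$ choices for $B_G\subseteq E$, and Lemma~\ref{few} applies to each. So the number of holes containing $B_F$ is
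\[
\Omega\bigl(n^d\cdot n^{d-s-t}/n^{d-t}\bigr)=\Omega(n^{d-s}).
\]
Since $z\notin B_F$, at most $n^{d-s-1}$ of them contain $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be the number of bad members that avoid $z$, and let $h$ be the number of holes that avoid $z$. To each member $F\ni z$ assign $F\setminus\{z\}$. To each member that avoids $z$ and is not bad, assign one of its private $d$-subsets. This map is injective, because the sets $F\setminus\{z\}$ are distinct and a private set lies in only one member. Its values are $d$-sets that avoid $z$ and are not holes. Therefore
\begin{equation}\label{inj}
|\cF|-b\le\binom{n-1}{d}-h.
\end{equation}

Let $\cB=\{B_F: F\in\cF,\ z\notin F\}$, taken without multiplicities, and put $W=\sum_{B\in\cB}n^{d-|B|}$. Lemma~\ref{few} gives $b\le k^2W/n$. Lemma~\ref{holes} gives $h=\Omega(W)$, since a hole contains at most $2^d$ sets of $\cB$. So there is $c=c(d)>0$ such that, for large $n$,
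\begin{equation}\label{final}
|\cF|\le\binom{n-1}{d}-cW.
\end{equation}
This proves the bound. If $|\cF|=\binom{n-1}{d}$, then $W=0$, so every member contains $z$ and $\cF=\cS_z$.
\end{proof}

\section{Two by-products}\label{extras}

\subsection*{Stability}
Write $|\cF|=\binom{n-1}{d}-\delta$. For $s$-witness families with $1\le s\le d/2$, \cite[Proposition 2.7]{CXZ} gives a star $\cS_z$ with $|\cF\triangle\cS_z|=O(\delta+n^{d-1})$. Inequality \eqref{final} removes the term $n^{d-1}$.

\begin{corollary}
Let $d\ge2$, let $0\le s\le d/2$ and let $n$ be sufficiently large. Suppose that every member of $\cF\subseteq\binom{[n]}{d+1}$ has a witness of size at most $s$, and write $|\cF|=\binom{n-1}{d}-\delta$.
\begin{enumerate}
\item[(a)] Some star $\cS_z$ satisfies $|\cF\triangle\cS_z|=O(\delta)$.
\item[(b)] If $\cF$ is not contained in a star, then $\delta=\Omega(n^{d-s})$.
\end{enumerate}
\end{corollary}

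\begin{proof}
Both claims are trivial if $\delta>\frac12\binom{n-1}{d}$. Otherwise, choose all $B_F$ of size at most $s$. Then \eqref{final} gives $W\le\delta/c$. By Lemma~\ref{few},
\[
|\cF\triangle\cS_z|=\delta+2|\cF\setminus\cS_z|\le\delta+2kW=O(\delta).
\]
If $\cF\not\subseteq\cS_z$, then $\cB$ is nonempty, so $\delta\ge cW\ge cn^{d-s}$.
\end{proof}

The order of magnitude in (b) is best possible for $1\le s\le d/2$, even for $s$-witness families. Fix a $(d+1)$-set $F_0\not\ni z$ and an $s$-set $B\subseteq F_0$, and take the Hilton--Milner type family
\[
\cF=\{F_0\}\cup\{G\in\cS_z: G\cap F_0\ne B\}.
\]
Here $B$ is a witness of $F_0$. For any other member $G$, every $s$-subset of $G\setminus\{z\}$ other than $G\cap F_0$ is a witness, and one exists because $\binom ds\ge2$. We have $\delta=\binom{n-d-2}{d-s}-1$. For large $n$ the family lies in no star, since $z\notin F_0$ and every other point lies in only $O(n^{d-1})$ members.

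\subsection*{An explicit threshold}

\begin{proposition}
Theorem~\ref{main} holds for $n>5(d+1)^5\,4^d$. Theorem A holds for $n>5(d+1)^5\binom ds^2$.
\end{proposition}

\begin{proof}
Assume that $|\cF|\ge\binom{n-1}{d}$. Let $T=\{|B_F|:F\in\cF\}$ and $Q=\sum_{t\in T}\binom dt\le2^d$. For an $s$-witness family we may take $T=\{s\}$. It therefore suffices to show that $\cF=\cS_z$ whenever $n>5k^5Q^2$.

We repeat the counts of Section~\ref{proof} with $N_j=\binom{n-1-j}{d-j}$ in place of $n^{d-j}$. Note that $N_{j+1}/N_j\le d/(n-d)\le k/n$ for $j<d$. The two bounds in Lemma~\ref{few} become $kN_s$ and $k^2N_{s+1}\le k^3N_s/n$. The proof of Lemma~\ref{disjoint} gives
\[
D\ge\frac{(1-k^3/n)N_0}{k+1}\ge\frac{N_0}{2k}.
\]

In Lemma~\ref{holes}, choose $t\in T$ so that at least $\binom dt D/Q$ of the members $G$ disjoint from $F$ have $|B_G|=t$. For each $G$, the union bound shows that the number of choices for $R$ is at least $(1-2kd/n)\binom{n}{d-s-t}\ge N_{s+t}/2$. Each $E$ arises from at most $\binom{d-s}{t}kN_t$ members $G$. So the number of holes containing $B_F$ is at least
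\[
\frac{1}{4k^2Q}\cdot\frac{\binom dtN_0}{N_t}\cdot\frac{N_{s+t}}{\binom{d-s}{t}}
=\frac{1}{4k^2Q}\cdot\binom{n-1}{t}\cdot\frac{N_s}{\binom{n-1-s}{t}}
\ge\frac{N_s}{4k^2Q}.
\]
At most $\binom{n-s-1}{d-s-1}=\frac{d-s}{n-d}N_s\le kN_s/n$ of them contain $z$. A hole contains at most $Q$ sets of $\cB$, so
\[
h-b\ge\Bigl(\frac1{4k^2Q^2}-\frac{k+k^3}{n}\Bigr)\sum_{B\in\cB}N_{|B|}.
\]
The bracket is positive because $n>5k^5Q^2$. On the other hand, \eqref{inj} gives $h-b\le0$. Hence $\cB$ is empty, and $\cF=\cS_z$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, \emph{Counterexample to the Frankl--Pach conjecture for uniform, dense families}, Combinatorica \textbf{17} (1997), 299--301.

\bibitem{CXYZ} T.-W. Chao, Zixiang Xu, C. H. Yip and S. Zhang, \emph{Uniform set systems with small VC-dimension}, Int. Math. Res. Not. IMRN (2025), no.~17, rnaf269.

\bibitem{CXZ} T.-W. Chao, Zixuan Xu and D. Zakharov, \emph{Uniform set systems with uniform witnesses}, arXiv:2602.17459 (2026).

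\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 313--320.

\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Exact solution of some Tur\'an-type problems}, J. Combin. Theory Ser. A \textbf{45} (1987), 226--262.

\bibitem{FP} P. Frankl and J. Pach, \emph{On disjointly representable sets}, Combinatorica \textbf{4} (1984), 39--45.

\bibitem{Xu} Zixiang Xu, \emph{A disproof of the uniform witness conjecture}, arXiv:2606.24776 (2026).

\bibitem{YY} T. Yang and X. Yu, \emph{Maximum size of a uniform family with bounded VC-dimension}, arXiv:2508.14334 (2025).

\end{thebibliography}

\end{document}
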